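\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Optimal mechanical cooling in the bistable regime of a two-port dissipative optomechanical cavity with a Kerr medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a dissipatively coupled Kerr cavity can cool a membrane when the cavity linewidth greatly exceeds the mechanical frequency. With one lossless port, the lowest phonon number diverges with the linewidth for every Kerr strength. With a second port and two coherent drives, explicit settings near a turning point of the bistability curve give a phonon number approaching $\sqrt{n_{\rm th}/Q_m}$, where $n_{\rm th}$ is the thermal occupation and $Q_m$ is the mechanical quality factor. This holds for every value of $n_{\rm th}/Q_m$. We prove that no linearized single-mode cavity with white input noise does better in this limit. The threshold for fewer than one phonon is therefore $Q_m=n_{\rm th}$, whereas dispersive cavities with intracavity or broadband injected squeezing need $Q_m>5.2\,n_{\rm th}$. A version with a single 100 mW drive gives 0.38 phonons in the bistable regime, for a membrane previously predicted to reach about one phonon in the monostable regime.
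\end{abstract}
\maketitle

\section{Introduction}

Ground-state preparation is the first step in most quantum experiments with mechanical resonators \cite{Aspelmeyer}. Ordinary sideband cooling achieves it only if the cavity decay rate $\kappa$ is comparable to or smaller than the mechanical frequency $\omega_m$ \cite{Sideband}, which is hard to arrange for large, slow resonators. A Kerr medium helps by slowing the cavity response near bistability \cite{Nation,Zoepfl,Deeg}, but it does not remove the backaction heating of a dispersive cavity \cite{Diaz}. That heating can be cancelled by injected squeezing \cite{Injected}, a parametric drive \cite{Asjad,Lau,Gan}, both together \cite{Zheng}, or a nonlinear drive \cite{Sengupta}. The closest benchmark is due to Gan \emph{et al.} \cite{Gan}. They optimized intracavity squeezing beyond weak coupling, obtained a limit independent of $\kappa$, and quoted $Q_m/n_{\rm th}\gtrsim4$ for ground-state cooling.

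Dissipative coupling, in which the motion modulates the decay rate, cancels the Stokes process by interference \cite{Elste}. It can be realized in a Michelson--Sagnac interferometer \cite{Xuereb,Sawadsky}. Its optimized phonon number is $[(n_{\rm th}/Q_m)\,\kappa/2\omega_m]^{1/2}$ \cite{Weiss,Tagantsev}, which grows with the linewidth. A loss rate $\kappa_{\rm int}$ adds about $(\kappa_{\rm int}/\kappa)(\kappa/2\omega_m)^2$ phonons \cite{Tagantsev}. Liu \emph{et al.} \cite{Liu} placed a Kerr medium in this interferometer and evaluated the cooling numerically. They found about 5 mK in the bistable regime starting from room temperature. Starting from 0.1 K they found about one phonon, in the monostable regime.

In this paper we open a second port in that cavity and solve the cooling problem for $\kappa/\omega_m\to\infty$ and high $Q_m$. With $\theta\simeq n_{\rm th}/Q_m$, the lowest phonon number is
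\begin{equation}
n_{\min}=\sqrt{\theta}\qquad\text{for every }\theta>0.
\label{main}
\end{equation}
We construct operating points in the bistable regime that approach this value, and prove a matching lower bound for all linearized single-mode cavities with white inputs. The same argument shows that dispersive cavities stay above $\sqrt\theta$ and above $4.19\,\theta$, and that the one-port cavity has no finite limit.

Two ingredients have precedents. Dissipative coupling with a second decay channel or a separate drive port was considered in Refs.~\cite{Weiss,Yanay,Fedorov}. The third-order mechanical response that appears below has the form found by Danilishin \emph{et al.} \cite{Danilishin} for optimal measurement-based feedback. They optimized the purity and obtained $\sqrt\theta$ to leading order at small $\theta$. Here the cavity produces this response without a detector, and Eq.~(\ref{main}) refers to the bare phonon number at all $\theta$.

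Section II gives the model and its stability condition. Section III constructs the operating points and shows that they lie in the bistable regime. Section IV derives the exact phonon number. Section V proves the cooling results and gives examples, and Sec.~VI discusses their scope.

\section{Model, linearization, and the stability condition}

We take the interferometer of Refs.~\cite{Xuereb,Liu} and make its end mirror partly transmitting. Port 1 is the effective mirror formed by the beam splitter and the membrane. Its amplitude coupling is $\sqrt{2\kappa_1}+\mu Q$, where $Q$ is the dimensionless displacement from the operating point. Port 2 has a fixed decay rate $\kappa_2$, which may include internal loss. We write $\kappa=\kappa_1+\kappa_2$ and $\eta=\kappa_1/\kappa$, and set $\hbar=\omega_m=1$. Both ports may be driven at one laser frequency, with amplitudes $\epsilon_j$ and vacuum noises $c_j$.

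With detuning $\Delta$ and Kerr Hamiltonian $-Uc^{\dagger2}c^2$, the Langevin equations are
\begin{align}
\dot Q&=P,\nonumber\\
\dot P&=-(Q-Q_0)-\gamma P-i\mu\,[c^\dagger(\epsilon_1+c_1)-{\rm H.c.}]+\xi,\nonumber\\
\dot c&=-\left[\tfrac12(\sqrt{2\kappa_1}+\mu Q)^2+\kappa_2+i\Delta-2iUc^\dagger c\right]c\nonumber\\
&\quad+(\sqrt{2\kappa_1}+\mu Q)(\epsilon_1+c_1)+\sqrt{2\kappa_2}\,(\epsilon_2+c_2).
\label{langevin}
\end{align}
Here $Q_0$ is the rest position without light and $\gamma=1/Q_m$. We take the Brownian force $\xi$ to be white, with symmetrized spectrum $2\theta$, where $\theta=\gamma(n_{\rm th}+\frac12)$. For $\kappa_2=0$ and $\mu=g/\sqrt{2\kappa}$, this is the model of Ref.~\cite{Liu} to first order in $gQ/\kappa$, with $g$ the dissipative coupling rate.

Choose the mean field $\bar c$ real and positive, and define
\begin{gather}
W=2U\bar c^2,\qquad \delta=\Delta-W,\qquad \delta'=\Delta-3W,\nonumber\\
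G=2\mu\sqrt{\kappa_1}\,\bar c,\qquad Z=Z_r+iZ_i=\sqrt2\,\mu\epsilon_1 .
\end{gather}
The mean field obeys
\begin{equation}
(\kappa+i\delta)\bar c=\sqrt{2\kappa_1}\,\epsilon_1+\sqrt{2\kappa_2}\,\epsilon_2 .
\label{mean}
\end{equation}
With a single drive, this fixes $Z=G(\kappa+i\delta)/2\kappa_1$. With two drives, any $\delta>\delta'$, $G>0$ and complex $Z$ can be realized. These values determine $\Delta$, $\bar c$, $U$ and $\epsilon_1$. Equation~(\ref{mean}) then gives $\epsilon_2$, and force balance gives $Q_0$.

Writing $c=\bar c+(x+iy)/\sqrt2$ and linearizing, we obtain
\begin{align}
\dot x&=-\kappa x+\delta y+(Z_r-G)Q+\sqrt{2\kappa}\,x_{\rm in},\nonumber\\
\dot y&=-\kappa y-\delta' x+Z_iQ+\sqrt{2\kappa}\,y_{\rm in},\nonumber\\
\ddot Q+\gamma\dot Q+Q&=Z_ix-Z_ry+\frac{G}{\sqrt{2\kappa}}\left(y_{\rm in}+\sqrt{\frac{1-\eta}{\eta}}\,y_\perp\right)+\xi .
\label{linear}
\end{align}
The quadratures $x_{\rm in},y_{\rm in}$ belong to $\sqrt\eta\,c_1+\sqrt{1-\eta}\,c_2$, and $y_\perp$ belongs to the orthogonal combination. Each has symmetrized spectrum $1/2$, with no symmetrized cross correlations.

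The characteristic polynomial is
\begin{equation}
p(s)=(s^2+\gamma s+1)D(s)+\alpha s+\beta\equiv s^4+a_3s^3+a_2s^2+a_1s+a_0,
\end{equation}
where
\begin{gather}
D=s^2+2\kappa s+d,\qquad d=\kappa^2+\delta\delta',\nonumber\\
\alpha=GZ_i,\qquad \beta=\kappa GZ_i-\delta Z_i^2+\delta'Z_r(G-Z_r).
\label{ab}
\end{gather}
By the Routh--Hurwitz criterion, the operating point is stable if and only if all $a_j>0$ and
\begin{equation}
\mathcal H=a_1a_2a_3-a_1^2-a_0a_3^2>0 .
\end{equation}

\section{Optical bistability}

We now tune one optical relaxation rate, $\lambda$, down to the mechanical scale. Fix $0<\eta<1$, $\tau>1+\sqrt2$, $\rho>0$ and $\lambda>0$. With $N=\sqrt{2(1+\tau^2)}$, put
\begin{equation}
\zeta=\frac{\rho(\tau-1)}{N},\qquad h=\frac{\rho(\tau^2-2\tau-1)}{N},\qquad \nu=\frac{\lambda\rho(\tau-3)}{N},
\end{equation}
and choose
\begin{equation}
\delta=\tau\kappa,\quad \delta'=-\frac{\kappa-2\lambda}{\tau},\quad G=\sqrt{2\kappa}\,h,\quad
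Z=\sqrt{2\kappa}\left[\tau\left(\zeta+\frac{\nu}{\kappa}\right)+i\zeta\right].
\label{design}
\end{equation}
Then $d=2\kappa\lambda$. The terms of order $\kappa^2$ in $\beta$ cancel, and Eq.~(\ref{ab}) gives
\begin{gather}
\alpha=2\kappa f\rho^2,\qquad \beta=2\kappa\lambda(f-1)\rho^2+O(1),\nonumber\\
f=\frac{h\zeta}{\rho^2}=\frac{\tau-3}{2}+\frac{2}{1+\tau^2}.
\end{gather}
Define $w=1+f\rho^2$ and $u=w-\rho^2$. At $\gamma=0$,
\begin{gather}
a_3=2\kappa,\qquad a_2=2\kappa\lambda+1,\qquad a_1=2\kappa w,\qquad a_0=2\kappa\lambda u+O(1),\nonumber\\
\mathcal H=(2\kappa)^3\lambda\rho^2+O(\kappa^2).
\label{coeffs}
\end{gather}
Hence, if $u>0$, the operating point is stable for large $\kappa$ and small $\gamma$.

By the bistable regime we mean static bistability, that is, at least three steady states at the same drives. We show that Eq.~(\ref{design}) lies in this regime, including the static displacement of the membrane.

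Put $c=\bar c\psi$ and $m=1+\mu Q/\sqrt{2\kappa_1}$. Force balance gives $m=1+(G/2\kappa_1)\,{\rm Im}[(\psi^*-1)Z]$. The steady states are then the zeros of
\begin{equation}
\Phi(\psi)=-\left[\eta m^2+1-\eta+i\,\frac{\Delta-W|\psi|^2}{\kappa}\right]\psi+\frac{2\eta mZ}{G}+C,
\label{Phi}
\end{equation}
where $C$ is fixed by $\Phi(1)=0$. We regard $\Phi$ as a map of the plane. Its coefficients are smooth in $1/\kappa$. Its Jacobian at $\psi=1$ has determinant $a_0/\kappa^2>0$ and tends to the rank-one matrix
\begin{equation}
\begin{pmatrix}-1+\rho^2(\tau^2-1)/(1+\tau^2)\\ 1/\tau+\rho^2(\tau-1)^2/(1+\tau^2)\end{pmatrix}
\begin{pmatrix}1&-\tau\end{pmatrix}.
\end{equation}
In this limit $m$ is constant along the null direction $\psi=1+\varepsilon(\tau+i)$, and
\begin{equation}
\Phi=(W/\kappa)\,\varepsilon^2\,[-2\tau+i(1+3\tau^2)]+O(\varepsilon^3).
\end{equation}
The component of the quadratic term transverse to the range of the Jacobian is proportional to
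\begin{equation}
q=3\tau^2-1-\rho^2\,\frac{(\tau-1)(3\tau^3+5\tau^2-\tau+1)}{1+\tau^2}.
\end{equation}
This vanishes for only one $\rho$ at each $\tau$.

Suppose $q\ne0$. Eliminating the other coordinate by the implicit function theorem leaves an equation $\varepsilon(c_\kappa+q\varepsilon+\cdots)=0$. Here $c_\kappa=O(1/\kappa)$ is nonzero and proportional to the determinant. There is therefore a second zero at distance $O(1/\kappa)$, with negative determinant, so the operating point lies next to a turning point. Moreover,
\begin{equation}
{\rm Re}(\psi^*\Phi)\le-(1-\eta)|\psi|^2+|C||\psi|+\eta|Z/G|^2
\end{equation}
is negative on large circles, so $\Phi$ has degree $+1$. The indices of the two zeros already found add to zero. A third steady state must therefore exist. We claim dynamical stability only for the operating point.

\section{Effective mechanical susceptibility, noise spectrum, and final occupation}

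Eliminating $x$ and $y$ from Eq.~(\ref{linear}), with $s=-i\omega$, gives $Q=\chi\,(F+\xi)$, where
\begin{equation}
\chi=\frac{1}{s^2+\gamma s+1+\Xi}=\frac{D}{p},\qquad \Xi=\frac{\alpha s+\beta}{D}.
\end{equation}
The backaction force is
\begin{gather}
F=\frac{\sqrt{2\kappa}}{D}\,(Ax_{\rm in}+By_{\rm in})+G\sqrt{\frac{1-\eta}{2\kappa\eta}}\,y_\perp,\nonumber\\
A=Z_i(s+\kappa)+\delta'Z_r,\qquad B=\delta Z_i-Z_r(s+\kappa)+\frac{GD}{2\kappa}.
\label{AB}
\end{gather}
Its symmetrized spectrum is $S=\mathcal E/|D|^2$, with
\begin{equation}
\mathcal E=\kappa\,(|A|^2+|B|^2)+\frac{G^2(1-\eta)}{4\kappa\eta}\,|D|^2 .
\label{E}
\end{equation}
Direct multiplication gives
\begin{equation}
2\kappa\,{\rm Im}(A^*B)=\omega[\alpha(d-\omega^2)-2\kappa\beta]=-|D|^2\,{\rm Im}\,\Xi .
\label{comm}
\end{equation}
This implies the quantum noise inequality \cite{Clerk}
\begin{equation}
S(\omega)\ge|{\rm Im}\,\Xi(\omega)| .
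\label{qni}
\end{equation}

The phonon number $n_m=(\langle Q^2\rangle+\langle P^2\rangle-1)/2$ follows from
\begin{equation}
2n_m+1=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,(1+\omega^2)\,\frac{\mathcal E+2\theta|D|^2}{|p|^2}.
\label{nint}
\end{equation}
Write $\mathcal E+2\theta|D|^2=b_0+b_1\omega^2+b_2\omega^4$. The standard integrals $J_j=\int\omega^{2j}|p|^{-2}d\omega/2\pi$ for a stable quartic are
\begin{equation}
(J_0,J_1,J_2,J_3)=\frac{1}{2\mathcal H}\left(\frac{a_2a_3-a_1}{a_0},\ a_3,\ a_1,\ a_1a_2-a_0a_3\right).
\label{J}
\end{equation}
They give the exact result
\begin{equation}
2n_m+1=\sum_{j=0}^{2}b_j\,(J_j+J_{j+1}),
\label{exact}
\end{equation}
with no weak-coupling or rotating-wave approximation for the mechanical mode. The effective temperature is $T_{\rm eff}=\hbar\omega_m/[k_B\ln(1+1/n_m)]$.

We also need the corresponding integrals for a stable cubic $\hat p=s^3+\lambda s^2+ws+\lambda u$:
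\begin{equation}
\int\frac{d\omega}{2\pi}\,\frac{(1,\ \omega^2,\ \omega^4)}{|\hat p|^2}=\frac{(1/u,\ 1,\ w)}{2\lambda(w-u)} .
\label{cubic}
\end{equation}

\section{Mechanical cooling in the bistable region}

All limits in this section are taken with $\kappa\to\infty$ and $\gamma\to0$ at fixed $\theta>0$.

\subsection{Reaching $\sqrt\theta$ with two drives}

For the settings (\ref{design}), Eq.~(\ref{AB}) becomes
\begin{align}
A/\sqrt{2\kappa}&=(\rho/N)\,[(\tau-1)s+\lambda(\tau+1)],\nonumber\\
B/\sqrt{2\kappa}&=(\rho/N)\,[-(\tau+1)s+\lambda(\tau-1)],
\end{align}
up to $O(1/\kappa)$ in each polynomial coefficient. Hence $b_0=4\kappa^2\lambda^2S_0+O(\kappa)$, $b_1=4\kappa^2S_0+O(\kappa)$ and $b_2=O(1)$, where
\begin{equation}
S_0=2\theta+\frac{\rho^2}{2}\left(1+L\,\frac{\kappa_2}{\kappa_1}\right),\qquad
L=\frac{h^2}{\rho^2}=\frac{(\tau^2-2\tau-1)^2}{2(1+\tau^2)} .
\end{equation}
By Eqs.~(\ref{coeffs}) and (\ref{J}), $4\kappa^2(J_0,J_1,J_2)$ tends to the right side of Eq.~(\ref{cubic}), and $J_3=O(1/\kappa)$. Therefore
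\begin{equation}
2n_m+1=S_0\,\frac{\lambda^2(1+1/u)+1+w}{2\lambda\rho^2}+O(\kappa^{-1}+\gamma).
\end{equation}
The error has this order because Eq.~(\ref{exact}) is rational in $1/\kappa$ and $\gamma$ and regular at the origin. The best choice of $\lambda$ is $\lambda^2=(1+w)/(1+1/u)$, which gives
\begin{gather}
n_m+\frac12=R\left[\frac{\theta}{\rho^2}+\frac14+\frac{L\kappa_2}{4\kappa_1}\right]+O(\kappa^{-1}+\gamma),\nonumber\\
R=\sqrt{(1+1/u)(1+w)} .
\label{family}
\end{gather}

Now set
\begin{equation}
t=1+2\sqrt\theta,\qquad \rho^2=t^2-1,\qquad f(\tau)=\frac{t+2}{t+1}.
\label{opt}
\end{equation}
The last equation has a solution $4<\tau<6$, because $f(4)<1$ and $f(6)>3/2$. Then $u=\lambda=t$, $w=t^2+t-1$ and $R=1+t$. Also $L=f\,[\tau-1-2/(\tau-1)]<6.9$. Substitution into Eq.~(\ref{family}) yields
\begin{equation}
n_m=\sqrt\theta+\frac{L}{2}\,(1+\sqrt\theta)\,\frac{\kappa_2}{\kappa_1}+O(\kappa^{-1}+\gamma),\qquad L<6.9 .
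\label{achieve}
\end{equation}
Taking $\kappa$ large and then $\kappa_2/\kappa_1$ small brings $n_m$ arbitrarily close to $\sqrt\theta$. If these settings happen to give $q=0$, an arbitrarily small change of $\rho$ restores $q\ne0$. The value $\sqrt\theta$ is thus approached within the bistable regime for every $\theta$.

Neither leading term of Eq.~(\ref{achieve}) grows with $\kappa$. In the earlier dissipative scheme, the ideal limit grows as $\sqrt\kappa$ and the loss penalty as $\kappa^2$ \cite{Weiss,Tagantsev}. The mechanism can be read from the unsymmetrized force spectrum, which for $\eta\to1$ tends to
\begin{equation}
S-{\rm Im}\,\Xi=\frac{\rho^2}{2}\,\frac{(\omega+\lambda)^2}{\omega^2+\lambda^2}.
\end{equation}
The second drive places an interference zero on the Stokes side, at $\omega=-\lambda$. The slow optical mode reduces the width of this feature from $\kappa$ to $\lambda$.

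\subsection{No single-mode cavity does better}

Consider any stable, time-independent, linearized cavity with one optical mode of total decay rate $\kappa$. Let it act on the membrane through $Q$ and have white input noises. The coupling may be dispersive, dissipative or mixed. The cavity may have Kerr or parametric terms, several ports, and broadband squeezed inputs. Eliminating its two quadratures gives
\begin{equation}
\Xi=k+\frac{\alpha s+\beta}{D},\qquad D=s^2+2\kappa s+d,\qquad S=\frac{\mathcal E}{|D|^2}.
\end{equation}
Here $k,\alpha,\beta,d$ are real, $k$ allows for an extra static spring, and $\mathcal E$ has degree at most two in $\omega^2$. Preservation of the commutators gives Eq.~(\ref{qni}) \cite{Clerk}. We use only these properties and stability.

We claim that every sequence of such cavities satisfies
\begin{equation}
\liminf n_m\ge\sqrt\theta,
\label{converse}
\end{equation}
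however the other parameters depend on $\kappa$. We may pass to a subsequence on which $n_m$ converges to a finite lower limit.

\emph{Step 1: a limit exists.} Write $\chi=D/p$, and let $\|p\|\ge2\kappa$ be the largest coefficient of $p$. Along a subsequence, $p/\|p\|$ tends to a nonzero polynomial $\hat p$ of degree at most three. Take a frequency interval on which $\hat p$ does not vanish. On it, Eq.~(\ref{nint}) bounds the integrals of the nonnegative polynomials $|D|^2/\|p\|^2$ and $\mathcal E/\|p\|^2$, and hence bounds their coefficients. Along a further subsequence,
\begin{equation}
D/\|p\|\to\hat D,\qquad \mathcal E/\|p\|^2\to\hat{\mathcal E},
\end{equation}
with $\deg\hat D\le1$. Thus $\chi\to\hat\chi=\hat D/\hat p$ at all but finitely many frequencies. By Fatou's lemma, the integral (\ref{nint}) formed with the hatted polynomials is at most $\liminf(2n_m+1)$.

Since ${\rm Im}\,\chi=|\chi|^2(\gamma\omega-{\rm Im}\,\Xi)$, Eq.~(\ref{qni}) gives
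\begin{equation}
|\hat p|^2\,|{\rm Im}\,\hat\chi|\le\hat{\mathcal E}.
\label{qnilimit}
\end{equation}

\emph{Step 2: the limit is damped.} Each $\chi$ is stable and decays as $1/s^2$, so it obeys the sum rule $\int\omega\,{\rm Im}\chi\,d\omega/\pi=1$. Equation~(\ref{nint}) bounds $\omega\chi$ in $L^2$. The integrand of the sum rule is therefore uniformly integrable on bounded intervals. Its tails satisfy
\begin{equation}
\int_{|\omega|>\Omega}\frac{d\omega}{2\pi}\,|\omega\,{\rm Im}\chi|\le(2n_m+1)\left(\frac1\Omega+\frac{\gamma}{2\theta}\right).
\end{equation}
The sum rule thus holds for $\hat\chi$, and ${\rm Im}\,\hat\chi$ is not identically zero.

\emph{Step 3: the form of the limit.} Convergence of the limiting integral requires $\deg\hat p\ge\deg\hat D+2$ and $\deg_\omega\hat{\mathcal E}\le2\deg\hat p-4$. If $\deg\hat p=2$, then $\hat D$ and $\hat{\mathcal E}$ are constants. The left side of Eq.~(\ref{qnilimit}) is then proportional to $|\omega|$ and must vanish, contrary to Step 2. Hence $\deg\hat p=3$.

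The $s^3$ coefficient of $p$ is $2\kappa+\gamma$, and the $s$ coefficient of $D$ is $2\kappa$. We can therefore normalize
\begin{equation}
\hat D=s+\lambda,\qquad \hat p=s^3+\hat a_2s^2+ws+\hat a_0,\qquad \hat{\mathcal E}=E_0+E_1\omega^2 .
\end{equation}
Then
\begin{equation}
|\hat p|^2\,{\rm Im}\,\hat\chi=\omega\,[(\lambda w-\hat a_0)+(\hat a_2-\lambda)\omega^2].
\end{equation}
Equation~(\ref{qnilimit}) forces $\hat a_2=\lambda$. Step 2 then gives $\hat p(-\lambda)=\hat a_0-\lambda w\ne0$, so $\hat D$ and $\hat p$ have no common factor. Because $\hat\chi$ is square integrable, $\hat p$ has no imaginary roots. Its roots are limits of roots of $p$, so $\hat p$ is stable. Thus $\lambda>0$ and $\hat a_0=\lambda u$ with $0<u<w$.

Set $\rho^2=w-u$. Equation~(\ref{qnilimit}) now reads $E_0+E_1\omega^2\ge\lambda\rho^2|\omega|$. This implies $E_0,E_1>0$ and $4E_0E_1\ge\lambda^2\rho^4$.

\emph{Step 4: minimization.} Equation~(\ref{cubic}) gives
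\begin{equation}
\liminf(2n_m+1)\ge\frac{(E_0+2\theta\lambda^2)(1+1/u)+(E_1+2\theta)(1+w)}{2\lambda\rho^2}.
\end{equation}
Applying the arithmetic--geometric mean inequality separately to the optical and thermal terms, we obtain
\begin{equation}
\liminf n_m+\frac12\ge R\left(\frac14+\frac{\theta}{\rho^2}\right),
\label{Rbound}
\end{equation}
with $R$ as in Eq.~(\ref{family}). Put $t=\sqrt{1+\rho^2}>1$. Then $R^2=1+t^2+u+t^2/u\ge(1+t)^2$, and so
\begin{equation}
\liminf n_m\ge\frac{t-1}{4}+\frac{\theta}{t-1}\ge\sqrt\theta .
\end{equation}
This proves Eq.~(\ref{converse}). Together with Eq.~(\ref{achieve}), it establishes Eq.~(\ref{main}).

\subsection{Comparison with dispersive and one-port cavities}

\emph{Dispersive coupling.} For a force proportional to one intracavity quadrature, $k=\alpha=0$. Then $\hat p-(s^2+1)\hat D$ is constant, which forces $w=1$. Equation~(\ref{Rbound}) becomes
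\begin{equation}
\liminf n_m\ge n_{\rm disp}(\theta)\equiv\min_{0<u<1}\sqrt{2+\frac2u}\left(\frac14+\frac{\theta}{1-u}\right)-\frac12 .
\label{disp}
\end{equation}
This applies to the single-mode schemes of Refs.~\cite{Diaz,Injected,Asjad,Lau,Gan,Zheng,Sengupta}, when they are linearized and their inputs are broadband.

Equality in Step 4 requires $u=t>1$, so $n_{\rm disp}>\sqrt\theta$ for every $\theta$. At small $\theta$ the difference is subleading: $n_{\rm disp}=\sqrt\theta+\frac94\theta+\cdots$. At large $\theta$ the scaling differs. The function $\sqrt{2+2/u}/(1-u)$ has its minimum at $u=(\sqrt{17}-3)/4$, which gives $n_{\rm disp}>4.19\,\theta$.

The condition $n_{\rm disp}<1$ requires
\begin{equation}
\theta<\max_{0<u<1}\,(1-u)\left[\frac32\sqrt{\frac{u}{2(1+u)}}-\frac14\right]\simeq0.190,
\end{equation}
with the maximum near $u=0.39$. In the Brownian bath model used here, the dispersive threshold is thus $Q_m/n_{\rm th}\simeq5.3$, close to the estimate of Ref.~\cite{Gan}. The two-port dissipative threshold is $1$. The gain comes from $\alpha\neq0$, a prompt optical spring that allows $w>1$.

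Some gain survives at every fixed $0<\eta<1$. At $\tau=1+\sqrt2$ we have $f=L=0$, and the minimum of Eq.~(\ref{family}) over $\rho$ equals $n_{\rm disp}+\frac12$. As $\tau$ increases, $f$ grows linearly while $L$ grows only quadratically. At the starting point $u<1$, so
\begin{equation}
\frac{\partial\ln R^2}{\partial f}=\rho^2\left[\frac12-\frac{1}{u(1+u)}\right]<0 .
\end{equation}
A slightly larger $\tau$ therefore gives $n_m<n_{\rm disp}$ for large $\kappa$.

\emph{One lossless port.} For $\eta=1$, the configuration of Ref.~\cite{Liu}, we have $Z=G(\kappa+i\delta)/2\kappa$. With $\sigma=\delta+\delta'$,
\begin{equation}
A=\frac{G}{2\kappa}(\delta s+\kappa\sigma),\qquad B=\frac{G}{2\kappa}(s^2+\kappa s+\delta\sigma).
\end{equation}
At $\omega=1$, Eqs.~(\ref{E}) and (\ref{comm}) give
\begin{equation}
\frac{S}{|{\rm Im}\,\Xi|}=\frac{(\kappa^2+\delta^2)(1+\sigma^2)-2\delta\sigma+1}{2\,|\sigma(\delta^2-\kappa^2)-\delta|}.
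\end{equation}
Suppose $n_m$ stays bounded along a subsequence. Step 3 then shows, along a further subsequence, that this ratio is bounded and that $d=O(\kappa)$. For $\kappa\ge1$ the numerator is at least $\frac12(\kappa^2+\delta^2)(1+\sigma^2)$. Hence
\begin{equation}
1+\sigma^2\le{\rm const}\times\frac{|\sigma|\,|\delta^2-\kappa^2|+|\delta|}{\kappa^2+\delta^2}.
\end{equation}
It follows that $\sigma$ is bounded. But then $\delta^2-\kappa^2=\delta\sigma-d=O(|\delta|+\kappa)$, so the right side tends to zero, a contradiction.

The one-port phonon number therefore diverges with $\kappa$, for any choice of power, detuning, Kerr strength and branch.

\subsection{Examples}

\emph{Room temperature.} The membrane of Ref.~\cite{Liu} has $\omega_m/2\pi=136$ kHz and damping rate $2\pi\times0.23$ Hz, so $\theta\simeq76$ at 293 K. Equation~(\ref{main}) gives $8.7$ phonons, or $60\ \mu$K. Equation~(\ref{disp}) gives more than 300 phonons, and the reported 5 mK corresponds to about 770. Our figure is a limit. It needs a broader cavity and much more power than were assumed in Ref.~\cite{Liu}.

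\emph{Cryogenics.} A comparison at equal power follows from the exact formula (\ref{exact}). We keep the cryogenic parameters of Ref.~\cite{Liu}: $\kappa/2\pi=1.5$ MHz, $g/2\pi=0.35$ Hz, $\omega_m/2\pi=300$ kHz, damping rate $2\pi\times0.1$ Hz, $T=0.1$ K, and 100 mW at 1064 nm. We also keep the slope $\mu=g/\sqrt{2\kappa}$. In our units, $\kappa=5$, $\theta=2.315\times10^{-3}$ and $|Z|^2=0.0773$.

We leave port 2 undriven and choose
\begin{equation}
\eta=0.1,\qquad \Delta=10.25,\qquad W=4.75 .
\end{equation}
This requires $U/\kappa=9.2\times10^{-11}$, about four times the largest value quoted in Ref.~\cite{Liu}. Then $\delta=5.5$, $\delta'=-4$ and $d=3$. With $z=|Z|^2/(\kappa^2+\delta^2)=1.40\times10^{-3}$, we have $G=\sqrt z$ and $Z=\sqrt z\,(5+5.5i)$. Equations~(\ref{ab}) and (\ref{E}) give
\begin{equation}
\alpha=5.5z,\qquad\beta=-58.875z,\qquad\mathcal E=z\,(439.3+268\,\omega^2+0.5\,\omega^4).
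\end{equation}
Neglecting $\gamma=3.3\times10^{-7}$ in $p$, we find
\begin{align}
(a_0,a_1,a_2,a_3)&=(2.917575,\ 10.0077,\ 4,\ 10),\qquad\mathcal H=8.396,\nonumber\\
(J_0,J_1,J_2,J_3)&=(0.612,\ 0.595,\ 0.596,\ 0.646),\nonumber\\
(b_0,b_1,b_2)&=(0.657,\ 0.810,\ 0.005).
\end{align}
The point is stable, and
\begin{equation}
n_m=0.38,\qquad T_{\rm eff}=11\ \mu{\rm K}.
\end{equation}
The best value reported in Ref.~\cite{Liu} for this membrane and power is $20.7\ \mu$K, or $n_m\simeq1.0$, in the monostable regime.

To check bistability, put $I=|\psi|^2$. Equation~(\ref{Phi}) reduces to
\begin{gather}
I\left[(4.5+0.5m^2)^2+(10.25-4.75I)^2\right]-55.25\,m^2=0,\nonumber\\
m\,(m-1+5.5z)=zI\,(10.25-4.75I),
\end{gather}
where we take the root $m$ near 1. The left side of the first equation vanishes at $I=1$ with slope $a_0/(1+5.5z)>0$. It is about $-3.6$ at $I=2$ and about $15$ at $I=2.5$. There are thus at least three steady states, and the cooled one is on the lower branch.

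\section{Further discussion and conclusion}

A second port changes the cooling limit of a dissipative Kerr cavity from a quantity that diverges with the linewidth to $\sqrt{n_{\rm th}/Q_m}$. This value is approached in the bistable regime with coherent light alone. It is the lowest possible for a linearized single-mode cavity with white inputs as $\kappa/\omega_m\to\infty$. The condition for fewer than one phonon becomes $Q_m>n_{\rm th}$, which at 293 K reads $Q_m\omega_m/2\pi>6.1\times10^{12}$ Hz.

The optimum has practical costs. The required power scales as $1/\mu^2$. For the weak coupling of the cryogenic example, the two-drive settings would need about 30 W at port 1. The power at port 2 grows as $\kappa/\kappa_2$ when $\eta\to1$. The operating point is also close to a turning point: the neighboring unstable state differs in field amplitude by $O(\bar c/\kappa)$, while the field fluctuations are $O(\sqrt\kappa)$. Linearization therefore requires $\bar c^2\gg(\kappa/\omega_m)^3$, a mild condition for the photon numbers above $10^9$ considered here. The drives must be stable as well. The single-drive example lies about $0.1\%$ in power below its turning point, and we have not included laser noise or heating by absorption.

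The lower bound is asymptotic, and it does not address the optimum at fixed power. It does not cover time-dependent drives or additional narrow resonances, and resolved-sideband cooling can go below $\sqrt\theta$ \cite{Jacobs}. The exact optimum at finite $\kappa/\omega_m$ remains open, and Eq.~(\ref{exact}) provides a starting point for finding it.

\end{document}
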